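\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}
\newtheorem{Thm}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Cor}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Defn}[Lemma]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}

\newcommand{\OOO}{\mathcal{O}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\Gm}{{\mathbb{G}_m}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\crys}{crys}
\DeclareMathOperator{\dR}{dR}

\begin{document}

\title{Calabi-Yau varieties without odd cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every prime $p\ge 5$ and every odd integer $n\ge 4\log_2p-4$
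we construct a smooth projective Calabi-Yau variety of dimension $n$
over $\FF_p$ whose $\ell$-adic cohomology vanishes in all odd degrees.
Thus Calabi-Yau varieties with middle Betti number zero, which were
known in characteristic $2$, $3$, and $5$, exist in every positive
characteristic, and the characteristic can be exponentially large
in terms of the dimension.
\end{abstract}

\maketitle

\section*{Introduction}

\renewcommand{\theLemma}{\Alph{Lemma}}

A Calabi-Yau variety of dimension $n$ is a smooth projective
geometrically connected variety $X$ with $\omega_X\cong\OOO_X$ and
$H^i(X,\OOO_X)=0$ for $0<i<n$. In characteristic zero, the volume form
and its complex conjugate are independent classes in $H^n(X,\CC)$, so
the middle Betti number is at least two.

In positive characteristic the middle $\ell$-adic Betti number can be
zero. This was discovered by Hirokado \cite{Hirokado} for a threefold
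in characteristic $3$. Further threefolds in characteristic $2$ and $3$
are due to Schr\"oer \cite{Schroeer}, to Hirokado, Ito, and Saito
\cite{HIS}, and to Schoen \cite{Schoen}. Recently Burek, Chmiel, Cynk,
and Oczko \cite{BCCO} found a threefold in characteristic $5$.
Such a variety does not lift to characteristic zero for a topological
reason: No complex Calabi-Yau variety has the same Betti numbers.

To our knowledge, no Calabi-Yau variety with vanishing middle Betti
number has been found in a characteristic $p\ge 7$, in any dimension.
Several kinds of non-liftable spaces with trivial canonical class are
known for larger $p$. The threefolds of Cynk and van Straten \cite{CvS}
in these characteristics are non-projective algebraic spaces. The
Moret-Bailly families of R\"ossler and Schr\"oer \cite{RS} have non-zero
first Betti number. Achinger and Zdanowicz \cite{AZ} construct
non-liftable Calabi-Yau varieties for all $p\ge 5$; these have dimension
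about $2p$, and the obstruction to lifting is a failure of Kodaira
vanishing. So one may ask whether Hirokado's phenomenon is confined to
a few small primes, or at least to primes which are small compared with
the dimension. We show that neither is the case.

\begin{Thm}
\label{Th-A}
Let $p\ge 5$ be a prime and let $n\ge 4\log_2p-4$ be an odd integer.
There is a Calabi-Yau variety $X$ of dimension $n$ over $\FF_p$ such that
$$
H^i(X_{\bar\FF_p},\QQ_\ell)=0
$$
for all odd $i$ and all primes $\ell\ne p$. In particular, the middle
Betti number of $X$ is zero.
\end{Thm}

The variety $X$ is an anticanonical divisor in a toric bundle over a
rational surface $Y$, and the proof has three parts.

The surface $Y$ carries everything that is special to characteristic
$p$. It has an elliptic fibration $t:Y\to\PP^1$ with only two degenerate
fibres $F'$ and $pF$, where $F$ is an anticanonical divisor. Thus
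$F+F'$ is linearly equivalent to $-(p+1)K_Y$, and the associated cyclic
cover of degree $p+1$ has a global $2$-form. On the other hand, for a
multiplicative character $\chi$ of order at least $3$, the sum of the
values $\chi(t(y))$ over the points of $Y$ outside $F$ and $F'$ is zero.
So this $2$-form leaves no trace in the number of points.

Next we need a family of Calabi-Yau varieties over $Y$ with smooth total
space which degenerates along $F+F'$ with monodromy of order $p+1$.
This is a question about lattice simplices with prescribed barycentric
coordinates of the origin, together with crepant resolutions of their
toric varieties. We build both by a recursion along the binary
expansion of the integer nearest to $p/6$, which accounts for the
logarithm in Theorem \ref{Th-A}.

Finally, the number of points of $X$ is expressed by Gauss sums, one
for each vertex of the simplex. We arrange that the vertices which do
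not interact with $Y$ contribute Gauss sums in pairs. Then all terms
have even weight, and the theorem follows from the Weil conjectures.

Let us record some formal consequences.

\begin{Cor}
\label{Co-B}
Let $X$ be as in Theorem \ref{Th-A} and let $k$ be an algebraically
closed field of characteristic $p$.
\begin{enumerate}
\item
The variety $X_k$ has no formal lifting to a complete noetherian local
domain of characteristic zero with residue field $k$.
\item
The Artin-Mazur formal group of $X_k$ has infinite height.
\item
The Hodge-de Rham spectral sequence of $X_k$ does not degenerate, or the
crystalline cohomology of $X_k$ has torsion in degree $n$ or $n+1$.
\end{enumerate}
\end{Cor}

Our varieties have dimension at least $5$. So we say nothing about
threefolds, for which the case $p=7$ is posed in \cite[Problem 38]{JS}.
We do not determine the fundamental group of $X$.

\medskip

The tools have the following origins. Quotients of $E\times\PP^1$ by
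$\ZZ/p\ZZ$, from which $Y$ is obtained, are standard examples of wild
elliptic fibrations; see Katsura and Ueno \cite{KU}. Calabi-Yau
hypersurfaces attached to reflexive polytopes were introduced by Batyrev
\cite{Batyrev}. That reflexive polytopes of small dimension can encode
large integers was shown by Haase and Melnikov \cite{HM}. Recursions
of a related kind give the Calabi-Yau varieties of large index of Esser,
Totaro, and Wang \cite{ETW} and their smooth models due to Singh
\cite{Singh}. Lemma \ref{Le-split} is a version of the chimney
construction for unimodular triangulations; see \cite{HPPS}. The method
of counting points goes back to Weil \cite{Weil} and Delsarte
\cite{Delsarte}.

\setcounter{tocdepth}{1}
\tableofcontents


\section{Preliminaries}

\numberwithin{Lemma}{section}
\numberwithin{equation}{section}
\setcounter{Lemma}{0}

We fix a prime $p\ge 5$ and write $M=(p+1)/2$.

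\subsection{Simplices and fans}
\label{Subse-simplices}

Our reference for toric varieties is \cite{CLS}.
Let $\Lambda$ be a lattice with dual lattice $\Lambda^\vee$.
A \emph{simplex} will always be a simplex $\Delta\subset\Lambda_\RR$
of full dimension with vertices $m_1,\ldots,m_n\in\Lambda$ which contains
$0$ in its interior; so $\Lambda$ has rank $n-1$.
The \emph{index} of $\Delta$ is the index in $\Lambda$ of the subgroup
generated by all $m_i-m_j$. The \emph{barycentric coordinate} of $m_i$ is
the affine function on $\Lambda_\RR$ with value $1$ at $m_i$ and value $0$
at the other vertices. An affine function is called \emph{integral} if it
maps $\Lambda$ into $\ZZ$. For $v\in\Lambda_\RR^\vee$ we put
$$
h_\Delta(v)=\max_{m\in\Delta}\,(-\langle m,v\rangle).
$$
The \emph{generators} of a fan or cone in $\Lambda_\RR^\vee$ are the
primitive lattice vectors on its rays.

\begin{Defn}
\label{Def-level}
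Let $N$ be a positive integer. A simplex $\Delta$ has \emph{level} $N$ if
there is a smooth projective fan $\Sigma$ in $\Lambda^\vee_\RR$ such that
$h_\Delta$ is linear on each cone of $\Sigma$, and such that
$h_\Delta(v)\in\{1,N\}$ for each generator $v$ of $\Sigma$.
\end{Defn}

Assume that $\Delta$ has level $1$. Let $P$ be the toric variety of
$\Sigma$ over $\FF_p$, with torus $T$ and reduced boundary $\partial P$.
We write $x^m$ for the character of $T$ given by $m\in\Lambda$.
Since $\langle m_i,v\rangle\ge -1$ for all generators $v$, the $x^{m_i}$
are sections of $\OOO(\partial P)\cong\omega_P^{-1}$.
For $\sigma\in\Sigma$ let $O_\sigma\subset P$ be the associated orbit,
which is the quotient of $T$ by a subtorus of dimension $\dim\sigma$,
and let
$$
I_\sigma=\{\,i\mid\langle m_i,v\rangle=-1
\text{ for all generators $v$ of $\sigma$}\,\}.
$$
The section $x^{m_i}$ has no zero on $O_\sigma$ if $i\in I_\sigma$, and it
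vanishes on $O_\sigma$ otherwise. The set $I_\sigma$ is non-empty because
$h_\Delta$ is linear on $\sigma$.

\subsection{Parity of weights}
\label{Subse-parity}

Let $q_0$ be a power of $p$. We consider complex valued functions of the
variable $q=q_0^k$ for $k\ge 1$. Such a function is called \emph{even}
(resp.\ \emph{odd}) if it is a $\ZZ$-linear combination of functions
$q_0^k\mapsto\alpha^k$ with $\alpha\in\CC$ and $|\alpha|=q_0^{w/2}$ for
even (resp.\ odd) integers $w$. Parities add under multiplication, and
integral polynomials in $q$ are even. A function which is both even and
odd is zero because the functions $\alpha^k$ for distinct $\alpha\ne 0$
are linearly independent.

\begin{Lemma}
\label{Le-parity}
Let $X$ be a smooth projective variety over $\FF_{q_0}$. If the function
$q(q-1)^r\,\#X(\FF_q)$ is even for some $r\ge 0$, then
$H^i(X_{\bar\FF_p},\QQ_\ell)=0$ for all odd $i$ and all $\ell\ne p$.
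\end{Lemma}

\begin{proof}
We have $\#X(\FF_q)=\sum\alpha^k-\sum\beta^k$, where $\alpha$ and $\beta$
run through the eigenvalues of Frobenius in even and odd degrees,
respectively. By \cite[Thm.~1.6]{Deligne} an eigenvalue in degree $i$
has absolute value $q_0^{i/2}$. Hence $q(q-1)^r\sum\beta^k$ is both even
and odd. So $\sum\beta^k=0$ for all $k$, and there is no $\beta$.
\end{proof}

\subsection{Gauss sums}
\label{Subse-Gauss}

We fix a non-trivial additive character $\psi$ of $\FF_{q_0}$. Additive
and multiplicative characters of $\FF_{q_0}$ are viewed as characters of
$\FF_q$ by means of the trace and the norm. The quadratic character is
denoted by $\epsilon$. For a character $\chi$ of $\FF_{q_0}^\times$ and
$c\in\FF_q$ let
$$
G(\chi,c)=\sum_{u\in\FF_q^\times}\chi(u)\psi(cu),\qquad g(\chi)=G(\chi,1).
$$
Then we have
\begin{equation}
\label{Eq-Gauss}
G(\chi,c)=
\begin{cases}
q-1&\text{if $\chi=1$ and $c=0$,}\\
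-1&\text{if $\chi=1$ and $c\ne 0$,}\\
0&\text{if $\chi\ne 1$ and $c=0$,}\\
\chi(c)^{-1}g(\chi)&\text{if $\chi\ne 1$ and $c\ne 0$.}
\end{cases}
\end{equation}
For $\chi\ne 1$ the Hasse-Davenport relation gives $-g(\chi)=\alpha^k$
with $|\alpha|=q_0^{1/2}$; see \cite{Weil}. So $g(\chi)$ is an odd
function of $q$.


\section{The base surface}

\begin{Prop}
\label{Pr-surface}
There is a smooth projective geometrically rational surface $Y$ over
$\FF_p$ with a morphism $t:Y\to\PP^1$, smooth divisors $D_1$ and $D_2$,
and an effective anticanonical divisor $F$ supported in $D_1\cup D_2$,
with the following properties.
\begin{enumerate}
\item
\label{It-curves}
Over $\bar\FF_p$, the divisor $D_1$ consists of eight rational curves
and $D_2$ consists of two rational curves. The divisors $D_1$ and $D_2$
meet transversally, in four points on each component of $D_2$.
\item
\label{It-div}
We have $\divv(t)=D_1+2D_2-(p+1)F$, and $U=Y\setminus(D_1\cup D_2)$ is
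equal to $t^{-1}(\Gm)$.
\item
\label{It-fibres}
There is an elliptic curve $E'$ over $\FF_p$ such that for each power $q$
of $p$ and each $c\in\FF_q^\times$ we have
$$
\#t^{-1}(c)(\FF_q)=q+1-\epsilon(c)a_q,
$$
where $a_q=q+1-\#E'(\FF_q)$.
\end{enumerate}
\end{Prop}

\begin{proof}
By \cite[Thm.~4.1]{Waterhouse} there is an elliptic curve $E$ over
$\FF_p$ with exactly $p$ rational points. Let $z_0$ be a generator of
$E(\FF_p)$. The automorphisms
$$
\rho(z,s)=(z+z_0,s+1),\qquad\iota(z,s)=(-z,-s)
$$
of $E\times\PP^1$ generate a dihedral group of order $2p$. Since $\rho$
acts freely, $S=(E\times\PP^1)/\langle\rho\rangle$ is smooth. It is a
ruled surface over $E'=E/\langle z_0\rangle$. All involutions in the
dihedral group are conjugate, so the fixed points of $\iota$ on $S$ are
the images of the points of $E[2]\times\{0,\infty\}$. These eight images
are distinct. Let $Y$ be the blow-up of the eight resulting ordinary
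double points of $S/\langle\iota\rangle$. It is fibred over
$E'/\{\pm1\}\cong\PP^1$ with general fibre $\PP^1$, and thus it is
geometrically rational.

The images of $E\times\{\infty\}$ and $E\times\{0\}$ in $S$ are disjoint
smooth curves, isomorphic to $E'$ and to $E$, on which $\iota$ acts by
$-1$. They give smooth rational curves $C$ and $C'$ on $Y$. Let $R$
(resp.\ $R'$) be the sum of the four exceptional curves which lie over
$s=\infty$ (resp.\ $s=0$). We put
$$
D_1=R+R',\qquad D_2=C+C',\qquad F=R+2C,\qquad F'=R'+2C'.
$$
At a fixed point of $\iota$ there are formal coordinates $a,b$, both of
which change sign under $\iota$, such that the relevant one of the two
curves is given by $b=0$. The two charts of $Y$ have the coordinates
$(a^2,b/a)$ and $(b^2,a/b)$. This shows \eqref{It-curves}. It also shows
that $da\wedge db$ generates $\omega_Y$ along the exceptional curve, and
that $b^2$ is an equation for $F$ or $F'$ there.

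Let $dz$ be a non-zero invariant differential on $E$. The form
$dz\wedge ds$ is fixed by $\rho$ and $\iota$, and its divisor is
$-2(E\times\{\infty\})$. So it descends to a form on $Y$ with divisor
$-F$. Similarly, the invariant function
$$
t=(s^p-s)^2
$$
descends to a morphism $Y\to\PP^1$ with fibres $F'$ over $0$ and $pF$
over $\infty$. Since $F+F'=D_1+2D_2$, we obtain \eqref{It-div}.

The dihedral group permutes the $2p$ solutions of $(s^p-s)^2=c$ simply
transitively, so $t^{-1}(c)$ is a smooth curve of genus one. The map
$(z,s)\mapsto(z,s^p-s)$ induces a finite morphism from $t^{-1}(c)$ to the
quotient of $E'\times\{w\mid w^2=c\}$ by $\pm1$, which is the quadratic
twist of $E'$ by $c$. A curve of genus one over $\FF_q$ has a rational
point, and isogenous elliptic curves have the same number of points.
This proves \eqref{It-fibres}.
\end{proof}

\begin{Cor}
\label{Co-sums}
For a character $\chi$ of $\FF_q^\times$ we have
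$$
\sum_{y\in U(\FF_q)}\chi(t(y))=
\begin{cases}
q^2-1&\text{if $\chi=1$,}\\
-(q-1)a_q&\text{if $\chi=\epsilon$,}\\
0&\text{otherwise.}
\end{cases}
$$
\end{Cor}

\begin{proof}
The sum is equal to $\sum_{c\ne 0}\chi(c)(q+1-\epsilon(c)a_q)$.
\end{proof}


\section{Construction of simplices}

The aim of this section is to find the following simplices.

\begin{Prop}
\label{Pr-simplex}
For each odd integer $n\ge 4\log_2p-4$ there is a simplex of level $1$
and of index prime to $p$ with $n$ vertices $m_1,\ldots,m_n$ whose
barycentric coordinates $b_1,\ldots,b_n$ have the following properties.
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item
The function $(p+1)b_1$ is integral and has the value $1$ at $0$.
\item
The function $b_2-2b_1$ is integral and has the value $0$ at $0$.
\item
The functions $b_{2j}-b_{2j+1}$ for $1\le j\le(n-1)/2$ are integral.
\end{enumerate}
\end{Prop}

We start from a triangle or a tetrahedron of level about $p/6$ and lower
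the level step by step. Each step costs one dimension.

\subsection{Subdivision}

\begin{Lemma}
\label{Le-subdiv}
Let $\Sigma$ be a smooth projective fan, and let $\varphi$ be a function
which is linear on the cones of $\Sigma$ and takes integer values on its
generators. Assume that in each cone which has a generator with
$\varphi>0$, all generators satisfy $\varphi\ge -1$. Then there is a
smooth projective refinement $\Sigma'$ of $\Sigma$ such that $\varphi$
does not change sign on any cone of $\Sigma'$, and such that each new
generator satisfies $\varphi\ge 0$ and has the form
$$
v+w_1+\cdots+w_r
$$
for generators $v,w_1,\ldots,w_r$ of $\Sigma$, not necessarily distinct,
with $\varphi(v)>0$ and $\varphi(w_i)=-1$.
\end{Lemma}

\begin{proof}
A two-dimensional cone with generators $v,w$ will be called bad of size
$\varphi(v)$ if $\varphi(v)>0>\varphi(w)$. In this case $\varphi(w)=-1$.
We choose a bad cone of maximal size and pass to the star subdivision at
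$v+w$. This is the blow-up of a smooth invariant subvariety, so the new
fan is smooth and projective. The new generator satisfies
$\varphi(v+w)=\varphi(v)-1\ge 0$, and each new cone lies in an old cone
that contains $v$. Hence the hypothesis on $\varphi$ is preserved. The
chosen bad cone has disappeared, and each new bad cone has the generator
$v+w$ and thus a smaller size. So after finitely many steps no bad cone
is left, which means that $\varphi$ does not change sign on any cone.
The process creates no generator with $\varphi<0$, and therefore the new
generators have the required form.
\end{proof}

\subsection{Two operations}

Let $\Delta\subset\Lambda_\RR$ be a simplex of level $N$, let $\Sigma$ be
a fan as in Definition \ref{Def-level}, and let $h=h_\Delta$. We will
define simplices for the lattice $\Lambda\oplus\ZZ$. The last coordinate
on this lattice is denoted by $\zeta$, and functions on $\Lambda$ are
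viewed as functions on $\Lambda\oplus\ZZ$.

Let $m$ be a vertex of $\Delta$ with barycentric coordinate $a$.
\emph{Splitting} $m$ gives the simplex $\Delta'$ whose vertices are
$(m,1)$, $(m,-1)$, and $(m',0)$ for the vertices $m'\ne m$ of $\Delta$.
The barycentric coordinates of $(m,\pm 1)$ are $(a\pm\zeta)/2$, so their
difference is integral. The other barycentric coordinates are unchanged,
and the index is multiplied by $2$.

\begin{Lemma}
\label{Le-split}
The simplex $\Delta'$ has level $N$.
\end{Lemma}

\begin{proof}
Since $(m,0)$ lies in $\Delta'$, we have
$$
h_{\Delta'}(v,j)=\max\bigl(h(v),\,|j|-\langle m,v\rangle\bigr).
$$
Both arguments of the maximum are linear on the cones of the product of
$\Sigma$ with the fan of $\PP^1$. Their difference
$\varphi=h(v)+\langle m,v\rangle-|j|$ is non-negative on the generators
$(v,0)$ and is equal to $-1$ on $(0,\pm1)$. So Lemma \ref{Le-subdiv} gives
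a smooth projective fan on whose cones $h_{\Delta'}$ is linear. We have
$h_{\Delta'}(0,\pm1)=1$. Every other generator has the form $(v,j)$ for a
generator $v$ of $\Sigma$ and satisfies $\varphi\ge 0$, so that
$h_{\Delta'}(v,j)=h(v)\in\{1,N\}$.
\end{proof}

Assume now that $N\ge 2$. We put $N'=N/2$ if $N$ is even and $N'=N-1$ if
$N$ is odd. In both cases $e=N-N'$ lies in $\{1,N'\}$. The \emph{pyramid}
over $\Delta$ is the simplex $\Delta^+$ whose vertices are $(0,N')$ and
$(m,-e)$ for the vertices $m$ of $\Delta$. Its index is $N$ times the
index of $\Delta$. If $m$ has the barycentric coordinate $a$, then
$(m,-e)$ has the barycentric coordinate
\begin{equation}
\label{Eq-pyramid}
a^+=a-a(0)+a(0)\,\frac{N'-\zeta}{N}.
\end{equation}

\begin{Lemma}
\label{Le-pyramid}
The simplex $\Delta^+$ has level $N'$.
\end{Lemma}

\begin{proof}
Here we have
$$
h_{\Delta^+}(v,j)=\max\bigl(-N'j,\,h(v)+ej\bigr).
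$$
For a generator $v$ of $\Sigma$ let $\tilde v=(v,0)$ if $h(v)=1$, and
$\tilde v=(v,-1)$ if $h(v)=N$. Consider the fan whose maximal cones are
generated by one of the vectors $(0,\pm1)$ together with the $\tilde v$
for the generators $v$ of a maximal cone of $\Sigma$. It belongs to the
projective completion of a line bundle over the toric variety of
$\Sigma$, so it is smooth and projective. Both arguments of the maximum
are linear on its cones. Let $\varphi=-Nj-h(v)$ be their difference.
The values on the generators are as follows.
$$
\begin{array}{c|cccc}
&\tilde v=(v,0)&\tilde v=(v,-1)&(0,-1)&(0,1)\\ \hline
\varphi&-1&0&N&-N\\
h_{\Delta^+}&1&N'&N'&e
\end{array}
$$
No cone contains both $(0,-1)$ and $(0,1)$, so Lemma \ref{Le-subdiv}
applies. Each new generator has last coordinate $-1$ and satisfies
$\varphi\ge 0$. Therefore $h_{\Delta^+}$ takes the value $N'$ on it.
\end{proof}

\subsection{Marked simplices}

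Recall that $M=(p+1)/2$.

\begin{Defn}
A \emph{marked simplex of level $N$} is a simplex of level $N$ and of
index prime to $p$ with three distinguished vertices whose barycentric
coordinates $a_1,a_2,a_3$ satisfy the following: We have $a_i(0)=N/M$,
and the functions $Ma_i$ and $a_i-a_j$ are integral.
\end{Defn}

\begin{Lemma}
\label{Le-start}
If $p=6N-1$, there is a marked simplex of level $N$ with three vertices.
If $p=6N+1$, there is a marked simplex of level $N$ with four vertices.
\end{Lemma}

\begin{proof}
Let $\mu_i$ be the coordinate functions on $\ZZ^2$ or $\ZZ^3$.

In the first case we have $M=3N$. We take the triangle with the vertices
$(1,0)$, $(0,1)$, $(-1,-1)$. It has index $3$, and
$$
a_3=(1-\mu_1-\mu_2)/3,\qquad a_1=a_3+\mu_1,\qquad a_2=a_3+\mu_2.
$$
The set $\{h_\Delta\le1\}$ is the triangle with the vertices $(-1,-1)$,
$(2,-1)$, $(-1,2)$. The nine lattice points on its boundary are the
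generators of a fan as required in Definition \ref{Def-level}.

In the second case we have $M=3N+1$. We take the tetrahedron whose
vertices are the standard basis vectors of $\ZZ^3$, which are
distinguished, and $(-N,-N,-N)$. It has index $M<p$, and
$$
a_i=\mu_i+\frac NM\,(1-\mu_1-\mu_2-\mu_3).
$$
It remains to find the fan. Let $\theta=v_1+v_2+v_3$, so that
$$
h=h_\Delta=\max(-v_1,-v_2,-v_3,N\theta).
$$
The domains of linearity of the convex function $h+|\theta|$ form a
projective fan. Up to permutations of the coordinates, its maximal cones
and their generators are the following.
\begin{align*}
h=-v_1,\ \theta\le 0:&\quad(-1,-1,-1),\ (-1,2,-1),\ (-1,-1,2);\\
h=-v_1,\ \theta\ge 0:&\quad(-1,2,-1),\ (-1,-1,2),\\
&\quad(-N,2N+1,-N),\ (-N,-N,2N+1);\\
h=N\theta:&\quad\text{the three permutations of }(2N+1,-N,-N).
\end{align*}
The function $\lambda=h-(N-1)\max(\theta,0)$ is given by an integral linear
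form on each of these cones, and it takes the value $1$ on all
generators. So the maximal cones are cones over lattice polygons at
height one. We perform successively the star subdivisions at all lattice
points with $\lambda=1$, including the generators. The result is a
projective fan whose maximal cones are cones over lattice triangles at
height one without further lattice points. Hence it is smooth.

Let $v$ be a lattice point with $\lambda(v)=1$. If $\theta(v)\le 0$, then
$h(v)=1$. If $\theta(v)>0$, then $h\ge N\theta$ gives
$\lambda(v)\ge\theta(v)$, so $\theta(v)=1$ and $h(v)=N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pr-simplex}]
The pyramid over a marked simplex of level $N$ with $2\le N<p$ is a marked
simplex of level $N'$. Indeed, it has level $N'$ by Lemma
\ref{Le-pyramid}, its index is prime to $p$, and \eqref{Eq-pyramid} reads
$$
Ma_i^+=Ma_i-N+N'-\zeta.
$$
Let $\nu(N)$ be the number of steps $N\mapsto N'$ needed to reach $1$.
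We have $\nu(1)=0$, $\nu(2N)=\nu(N)+1$, and $\nu(2N+1)=\nu(N)+2$, which
gives
$$
\nu(N)\le 2\log_2(N+1)-2
$$
by induction. Starting from Lemma \ref{Le-start}, we obtain a marked
simplex of level $1$ with $r+3$ vertices, where $r=\nu(N)$ if $p=6N-1$,
and $r=\nu(N)+1$ if $p=6N+1$.

We split the first distinguished vertex. Let $m_1$ be the new vertex with
the barycentric coordinate $b_1=(a_1+\zeta)/2$, and let $m_2$ and $m_3$ be
the other two distinguished vertices. Then
$$
(p+1)b_1=Ma_1+M\zeta,\qquad b_2-2b_1=a_2-a_1-\zeta,\qquad
b_2-b_3=a_2-a_3.
$$
So (i) and (ii) hold, and (iii) holds for $j=1$. There are $r+1$ vertices
besides $m_1,m_2,m_3$. We split each of them once and number the
resulting pairs as $m_{2j},m_{2j+1}$ for $2\le j\le r+2$. By Lemma
\ref{Le-split} this gives a simplex with all required properties and with
$2r+5$ vertices. The number of vertices can be increased by two, as often
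as we like, by splitting both members of the last pair.

Finally, we have $2^{1/4}(N+1)\le(6N-1)/2$ and $2^{3/4}(N+1)\le(6N+1)/2$
for all $N\ge1$. Thus in both cases $2r+5\le 4\log_2p-4$.
\end{proof}

\begin{Remark}
\label{Re-small}
The proof gives Proposition \ref{Pr-simplex}, and with it Theorem
\ref{Th-A}, for all odd $n\ge 2r+5$. This bound is equal to $5$ for
$p=5$, to $7$ for $p=7,11$, and to $9$ for $p=13,17,23$. It is less than
$p$ for all $p\ge 11$.
\end{Remark}


\section{The Calabi-Yau variety}
\label{Se-variety}

Let $Y$ be as in Proposition \ref{Pr-surface} and let $\Delta$ be as in
Proposition \ref{Pr-simplex}. We use the notation of section
\ref{Subse-simplices}; in particular $P$ is a smooth projective toric
variety of dimension $n-1$.

A \emph{chart} is an open subset $V\subseteq Y$ together with equations
$\xi$ for $F$ and $\eta$ for $D_2$ on $V$. For each chart we put
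\begin{equation}
\label{Eq-coeff}
c_1=t\,\xi^{p+1}\eta^{-2},\qquad c_2=\eta,\qquad c_3=\cdots=c_n=1.
\end{equation}
By Proposition \ref{Pr-surface} \eqref{It-div}, the function $c_1$ is an
equation for $D_1$ on $V$. We consider the section
$$
\Phi=\sum_{i=1}^nc_i\,x^{m_i}
$$
of $\OOO(V\times\partial P)$ over $V\times P$.

If $(\xi,\eta)$ is replaced by $(\alpha\xi,\beta\eta)$ for units $\alpha$
and $\beta$, then $c_i$ is multiplied by $\alpha\,\tau(m_i)$, where
$$
\tau(m)=\alpha^{(p+1)b_1(m)-1}\,\beta^{\,b_2(m)-2b_1(m)}.
$$
By (i) and (ii) of Proposition \ref{Pr-simplex}, both exponents are
integral linear forms in $m$. So $\tau$ is a section of the torus $T$, and
$\Phi(x)$ is replaced by $\alpha\,\Phi(\tau x)$. The sections $\tau$
satisfy the cocycle condition. We use them to glue the varieties
$V\times P$ to a bundle
$$
\pi:W\to Y
$$
with fibre $P$ and with boundary divisor $\partial W$. Then the $\Phi$ glue
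to a section of $\OOO_W(\pi^*F+\partial W)$. Let $X\subset W$ be its zero
scheme.

\begin{Prop}
\label{Pr-CY}
The scheme $X$ is a Calabi-Yau variety of dimension $n$ over $\FF_p$.
\end{Prop}

\begin{proof}
The variety $W$ is smooth of dimension $n+1$. It is projective because a
$T$-linearised ample line bundle on $P$ gives a $\pi$-ample line bundle.
The invariant volume form of $T$ generates $\omega_{W/Y}(\partial W)$, and
$F$ is anticanonical on $Y$. So $X$ is an anticanonical divisor.

To see that $X$ is smooth, it suffices to show that for each chart and
each $\sigma\in\Sigma$ the restriction of $\Phi$ to $V\times O_\sigma$ has
non-zero differential at all its zeros. We fix $j\in I_\sigma$. Then the
restriction is given by the function
$$
\sum_{i\in I_\sigma}c_i\,x^{m_i-m_j}.
$$
Let $u_i\in\bar\FF_p$ be the values of the summands at a zero of this
function. Assume that the derivatives along $O_\sigma$ vanish at this
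point. Then we have $\sum u_i(m_i-m_j)=0$ in $\Lambda\otimes\bar\FF_p$.
The index of $\Delta$ is prime to $p$, so $u_i=0$ for $i\ne j$, and hence
$u_j=0$ as well. Thus $c_i$ vanishes at the point for all $i\in I_\sigma$;
in particular $I_\sigma\subseteq\{1,2\}$. Now the differential along $V$ is
a linear combination of the $dc_i$ for $i\in I_\sigma$ with non-zero
coefficients. It is non-zero because $D_1$ and $D_2$ are smooth and meet
transversally.

By adjunction, $\omega_X$ is trivial. Since $P$ is toric and $Y$ is
geometrically rational, we have $H^i(W,\OOO_W)=H^i(Y,\OOO_Y)=0$ for $i>0$,
and thus $H^i(W,\omega_W)=0$ for $i\le n$ by Serre duality. The exact
sequence
$$
0\to\omega_W\to\OOO_W\to\OOO_X\to 0
$$
shows that $H^0(X,\OOO_X)=\FF_p$ and that $H^i(X,\OOO_X)=0$ for $0<i<n$.
\end{proof}


\section{Vanishing of the odd cohomology}

We keep the notation of section \ref{Se-variety}.

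\subsection{Counting points}

Let $d$ be the index of $\Delta$, and let $\Gamma\subset(\QQ/\ZZ)^n$ be the
subgroup generated by the vectors $(b_1(m),\ldots,b_n(m))$ for
$m\in\Lambda$. Since $(m,1)=\sum b_i(m)(m_i,1)$, the group $\Gamma$ is
isomorphic to the quotient of $\Lambda\oplus\ZZ$ by the span of the
vectors $(m_i,1)$. So it has order $d$. By (ii) and (iii) of Proposition
\ref{Pr-simplex}, each $\gamma\in\Gamma$ satisfies
\begin{equation}
\label{Eq-gamma}
\gamma_2=\gamma_3=2\gamma_1,\qquad
\gamma_{2j}=\gamma_{2j+1}\quad\text{for $j\ge 2$.}
\end{equation}

We choose $q_0\equiv 1$ modulo $d$ such that the components of $D_1$ and
$D_2$ and their points of intersection are defined over $\FF_{q_0}$, and
we use the conventions of sections \ref{Subse-parity} and
\ref{Subse-Gauss}. Let $\kappa$ be a character of $\FF_{q_0}^\times$ of
order $d$. When $\gamma\in\Gamma$ is given, we write
$\chi_i=\kappa^{d\gamma_i}$. This character has the same order as
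$\gamma_i$.

For each $y\in Y(\FF_q)$ we choose a chart which contains $y$; if $y$ lies
in $U$ we take the chart $U$ with $\xi=\eta=1$. For $\sigma\in\Sigma$ we
put $c_i^\sigma(y)=c_i(y)$ if $i\in I_\sigma$, and $c_i^\sigma(y)=0$
otherwise. For $i\ge 3$ this is an element $c_i^\sigma\in\{0,1\}$ which
does not depend on $y$. We define
$$
A_{\sigma,\gamma}=\prod_{i=3}^nG(\chi_i,c_i^\sigma),\qquad
B_{\sigma,\gamma}=\sum_{y\in Y(\FF_q)}
G(\chi_1,c_1^\sigma(y))\,G(\chi_2,c_2^\sigma(y)).
$$
Let $X_\sigma\subset X$ be the locally closed subset which is given in each
chart by the intersection with $V\times O_\sigma$. Then $X$ is the
disjoint union of the $X_\sigma$.

\begin{Lemma}
\label{Le-count}
For each $\sigma\in\Sigma$ we have
$$
q\,(q-1)^{\dim\sigma}\,\#X_\sigma(\FF_q)=
(q-1)^{n-1}\,\#Y(\FF_q)+
\sum_{\gamma\in\Gamma}A_{\sigma,\gamma}B_{\sigma,\gamma}.
$$
\end{Lemma}

\begin{proof}
We fix $y\in Y(\FF_q)$. Let $Z_y$ be the number of $x\in T(\FF_q)$ with
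$\sum c_i^\sigma(y)x^{m_i}=0$. It is equal to $(q-1)^{\dim\sigma}$ times the
number of points of $X_\sigma(\FF_q)$ over $y$. By the orthogonality of
additive characters,
$$
qZ_y=(q-1)^{n-1}+\sum_{x_0\in\FF_q^\times}\ \sum_{x\in T(\FF_q)}
\psi\Bigl(\sum_ic_i^\sigma(y)\,x_0x^{m_i}\Bigr).
$$
Consider the homomorphism
$$
\FF_q^\times\times T(\FF_q)\to(\FF_q^\times)^n,\qquad
(x_0,x)\mapsto u=(x_0x^{m_i})_i.
$$
Its kernel is $\Hom(\Gamma,\FF_q^\times)$, which has order $d$. So its
cokernel has order $d$ as well. For $m\in\Lambda$ and for $u$ as above we
have $\prod u_i^{db_i(m)}=(x_0x^m)^d$. Hence the $d$ distinct characters
$u\mapsto\prod\chi_i(u_i)$ for $\gamma\in\Gamma$ are trivial on the image,
so they are precisely the characters of the cokernel. It follows that an
arbitrary $u\in(\FF_q^\times)^n$ has $\sum_\gamma\prod_i\chi_i(u_i)$
inverse images, and we get
$$
qZ_y=(q-1)^{n-1}+\sum_{\gamma\in\Gamma}\ \prod_{i=1}^n
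G(\chi_i,c_i^\sigma(y)).
$$
The sum of these equations over all $y$ is the assertion.
\end{proof}

\begin{Lemma}
\label{Le-A}
If $2\gamma_1=0$, then $A_{\sigma,\gamma}$ is an even function of $q$.
\end{Lemma}

\begin{proof}
We use \eqref{Eq-Gauss} and \eqref{Eq-gamma}. The character $\chi_3$ is
trivial, so the factor for $i=3$ is $q-1$ or $-1$. For $j\ge 2$ we have
$\chi_{2j}=\chi_{2j+1}$. If this character is trivial, the product of the
two corresponding factors is an integral polynomial in $q$. Otherwise it
is equal to $0$ or to $g(\chi_{2j})^2$.
\end{proof}

\begin{Lemma}
\label{Le-B}
If $2\gamma_1=0$, then $B_{\sigma,\gamma}$ is an even function of $q$.
Otherwise $B_{\sigma,\gamma}$ is zero.
\end{Lemma}

\begin{proof}
Assume first that $\gamma_1=0$. Then $\chi_1=\chi_2=1$, so the summand for
$y$ is an integral polynomial in $q$ which depends only on which of the
sets
$$
U,\qquad D_1\setminus D_2,\qquad D_2\setminus D_1,\qquad D_1\cap D_2
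$$
contains $y$. The number of points of each of these sets is an integral
polynomial in $q$ by Corollary \ref{Co-sums} and Proposition
\ref{Pr-surface} \eqref{It-curves}.

Assume now that $\gamma_1\ne 0$. If $1\notin I_\sigma$, all summands vanish
by \eqref{Eq-Gauss}. So let $1\in I_\sigma$. Then the points of $D_1$ do not
contribute, and $B_{\sigma,\gamma}=B'+B''$, where $B'$ is the sum over $U$
and $B''$ is the sum over $D_2\setminus D_1$.

On $U$ we have $c_1=t$, and $c_2^\sigma$ is a constant in $\{0,1\}$. Thus
$$
B'=g(\chi_1)\,G(\chi_2,c_2^\sigma)\sum_{y\in U(\FF_q)}\chi_1(t(y))^{-1}.
$$
By Corollary \ref{Co-sums}, this is zero unless $\chi_1=\epsilon$. In that
case $\chi_2=1$, and $B'$ is the product of an integral polynomial in $q$
with the two odd functions $g(\epsilon)$ and $a_q$. So $B'$ is even.

On $D_2$ we have $c_2^\sigma=0$. Hence $B''$ is zero unless
$\chi_2=\chi_1^2$ is trivial, which again means that $\chi_1=\epsilon$. In
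that case
$$
B''=(q-1)\,g(\epsilon)\sum_{y\in(D_2\setminus D_1)(\FF_q)}\epsilon(c_1(y)).
$$
A change of the chart multiplies $c_1$ by $(\alpha^M\beta^{-1})^2$. So the
equations $w^2=c_1$ define a double cover $\tilde D\to D_2$, and the last
sum is equal to $\#\tilde D(\FF_q)-\#D_2(\FF_q)$. The cover has four
simple branch points on each component of $D_2$. Therefore $\tilde D$ is
the disjoint union of two smooth curves of genus one, and the sum is an
odd function of $q$. So $B''$ is even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th-A}]
By Proposition \ref{Pr-CY}, the variety $X$ is Calabi-Yau of dimension
$n$. As we have seen, $\#Y(\FF_q)$ is an integral polynomial in $q$. By
Lemmas \ref{Le-A} and \ref{Le-B}, all products
$A_{\sigma,\gamma}B_{\sigma,\gamma}$ are even. Thus Lemma \ref{Le-count}
shows that $q(q-1)^{n-1}\,\#X(\FF_q)$ is even, and Lemma \ref{Le-parity}
gives the theorem.
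\end{proof}

\begin{Remark}
The volume form of the general fibre of $X\to Y$ belongs, up to sign, to
the element $\gamma=(b_1(0),\ldots,b_n(0))$ of $\Gamma$. For this element
$\gamma_1=1/(p+1)$, so its contribution is zero by Lemma \ref{Le-B}. The
pairing of the vertices is needed for the other elements of $\Gamma$,
whose contributions would otherwise include classes of odd degree.
\end{Remark}

\subsection{Consequences}

\begin{proof}[Proof of Corollary \ref{Co-B}]
The first assertion follows by the argument of \cite{Hirokado} and
\cite[Thm.~2.1]{Schroeer}, which we recall. Since $H^2(X,\OOO_X)=0$, an
ample line bundle extends to any formal lifting of $X_k$. So by
Grothendieck's existence theorem, a formal lifting over a ring $R$ as in
the statement comes from a smooth projective $R$-scheme. Its relative
canonical bundle is trivial because $H^1(X,\OOO_X)=0$. Hence the generic
fibre has a non-zero global $n$-form, and its $n$-th Betti number is
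positive by Hodge theory. By smooth and proper base change this
contradicts Theorem \ref{Th-A}.

By \cite{KM} the crystalline and $\ell$-adic Betti numbers of $X$ agree,
so $H^n_{\crys}(X_k)\otimes\QQ=0$. If the Artin-Mazur formal group had
finite height, its Cartier module would give a non-zero part of slopes
less than $1$ in this space; see \cite{AM}. This proves the second
assertion. If $H^n_{\crys}(X_k)$ and $H^{n+1}_{\crys}(X_k)$ are torsion
free, the universal coefficient sequence gives $H^n_{\dR}(X_k)=0$. Since
$H^0(X,\omega_X)\ne 0$, the Hodge-de Rham spectral sequence cannot
degenerate in that case.
\end{proof}


\end{document}
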